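# One period suffices: the discrete Bethe–Sommerfeld theorem with the optimal power of the period

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fillman and Han proved that a sufficiently small doubly periodic potential on the triangular, hexagonal or extended Harper lattice opens gaps only at certain exceptional energies. We show that periodicity under a single translation $\gamma$ is enough, provided $\|V\|_\infty\le c(|\gamma|\log 2|\gamma|)^{-2}$. The exponent $2$ is optimal. For periods $(p,p)$, the best constant in the Fillman–Han theorems has exact order $p^{-2}$. We also classify all period lattices that admit gaps at arbitrarily small coupling, and prove a qualitative theorem in every dimension for periodic operators with irreducible Fermi varieties.

## 1. Results

Let $H_0$ be the adjacency operator of the square, triangular, hexagonal or EHM lattice. The last is the square lattice with both diagonals added. We use the coordinates of [FH], in which the translation group is $\mathbb Z^2$. The symbols, at $k=(x,y)\in\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, are as follows.

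| lattice | symbol | exceptional set $\mathcal E$ | $\gamma\ne0$ is *resonant* if |
|---|---|---|---|
| square | $4\cos\frac{x+y}2\cos\frac{x-y}2$ | $\{0\}$ | $\gamma_1+\gamma_2$ is even |
| triangular | $-2+8\cos\frac x2\cos\frac y2\cos\frac{x-y}2$ | $\{-2\}$ | $\gamma\in2\mathbb Z^2$ |
| EHM | $-1+(1+2\cos x)(1+2\cos y)$ | $\{-1\}$ | $\gamma_1$ or $\gamma_2$ lies in $3\mathbb Z\setminus\{0\}$ |
| hexagonal | eigenvalues $\pm\sqrt{h_{\rm tri}+3}$ | $\{\pm1\}$ | $\gamma\in2\mathbb Z^2$ |

Here $h_{\rm tri}$ is the triangular symbol. A finite-index sublattice $\Gamma\subset\mathbb Z^2$ is *resonant* if all its nonzero vectors are. Throughout, $V$ is a bounded real potential,
$$H=H_0+V,\qquad \varepsilon=\|V\|_\infty>0,$$
and a *gap* is a bounded component of $\mathbb R\setminus\sigma(H)$.

### Previous results

Fillman and Han [FH] treated the triangular, hexagonal and EHM lattices with $\Gamma=p_1\mathbb Z\times p_2\mathbb Z$. They proved that there is $c_\Gamma>0$ such that a $\Gamma$-periodic potential with $\varepsilon\le c_\Gamma$ opens at most one gap at each point of $\mathcal E$, and none there unless $\Gamma$ is resonant. No other gap opens, except one at $0$ on the hexagonal lattice. They also gave examples opening all the permitted gaps.

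For the square lattice this is due to Embree and Fillman [EF], after Krüger [Kr]. Han and Jitomirskaya [HJ] extended it to $\mathbb Z^d$. Filonov and Kachkovskiy [FK] determined all full-rank period lattices in $\mathbb Z^d$ for which small potentials can open a gap in the spectrum of the standard Laplacian.

All these theorems require a full lattice of periods, and none states a bound for $c_\Gamma$. I know of no earlier result removing either limitation.

### New results

**Convention.** On the hexagonal lattice, Theorems 1, 2 and 3(a,b) include the assertion that at most one gap is contained in $[-\varepsilon,\varepsilon]$. Their other assertions concern the remaining gaps. The constants $c_0,c,C>0$ are absolute.

**Theorem 1 (one period).** Suppose $V$ is invariant under one translation $\gamma\in\mathbb Z^2\setminus\{0\}$, and
$$\varepsilon\le c_0\,(|\gamma|\log2|\gamma|)^{-2}.$$
Then every gap lies within $C\varepsilon\log(1/\varepsilon)$ of $\mathcal E$. If $\gamma$ is not resonant, there are no gaps.

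Nothing is assumed in the transverse direction, where $V$ may be random or quasiperiodic. For $(p_1,p_2)$-periodic potentials, the threshold that confines the gaps depends only on $\min(p_1,p_2)$.

For resonant $\Gamma$ put $L=[\mathbb Z^2:\Gamma]^{1/2}$. Otherwise let $L$ be the length of a shortest nonresonant vector of $\Gamma$.

**Theorem 2 (all period lattices).** Let $V$ be $\Gamma$-periodic with $\varepsilon\le c_0(L\log 2L)^{-2}$. If $\Gamma$ is not resonant, there are no gaps. If $\Gamma$ is resonant, every gap is contained in $[E_*-\varepsilon,E_*+\varepsilon]$ for some $E_*\in\mathcal E$, and each such interval contains at most one gap.

Conversely, for every resonant $\Gamma$, arbitrarily small $\Gamma$-periodic potentials open all the permitted gaps.

For rectangular lattices $L\le\max(p_1,p_2)$, so Theorem 2 contains the three main theorems of [FH] in quantitative form. Every resonant vector belongs to a resonant lattice, so the arithmetic condition in Theorem 1 is also necessary.

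**Theorem 3 (the optimal order).** Call $\gamma$ *flat* if $\gamma=(p,p)$ on the square lattice, or $\gamma=(p,0)$ on the other three, with $p\ge1$.

(a) If $V$ has a flat period $\gamma$ and $\varepsilon\le c_0p^{-2}$, every gap lies within $\varepsilon$ of $\mathcal E$.

(b) For $\Gamma=p\mathbb Z^2$, Theorem 2 holds under the hypothesis $\varepsilon\le c_0p^{-2}$.

(c) For each $m\ge1$ there is $C_m$ with the following property. If the shortest nonzero vector of $\Gamma$ has length $\ell\ge C_m$, then some $\Gamma$-periodic $V$ with $\varepsilon\le C_m\ell^{-2}$ opens at least $m$ gaps within $C_m\ell^{-2}$ of $\max\sigma(H_0)$.

By (b) and (c), the best constant in the theorems of [FH] and [EF] satisfies
$$c_{(p,p)}\asymp p^{-2}\qquad(p\to\infty).$$
Applying (c) to $\mathbb Z\gamma+\mathbb Z\gamma^\perp$ shows that the exponent in Theorem 1 is optimal in every direction.

The last theorem concerns general periodic operators.

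**Theorem 4.** Let $d\ge2$, and let $H_0$ be a self-adjoint, finite-range, translation-invariant operator on $\ell^2(\mathbb Z^d;\mathbb C^\nu)$ with symbol $h$. Write
$$\mathcal P(z,E)=\det(h(k)-E)=\sum_m c_m(E)z^m,\qquad z_j=e^{ik_j}.$$
Suppose $\mathcal P(\cdot,E)$ is an irreducible Laurent polynomial for all but finitely many real $E$. Let $\mathcal F$ be the finite set consisting of those exceptions, the endpoints of the $\nu$ bands, and the real zeros of the nonzero polynomials $c_m$.

For every finite-index $\Gamma\subset\mathbb Z^d$ there is $c_\Gamma>0$ such that, if $V$ is $\Gamma$-periodic and $\varepsilon\le c_\Gamma$, every gap of $H$ lies within $\varepsilon$ of $\mathcal F$ or of a gap of $H_0$. If $H_0$ has no eigenvalues, $H$ has at most $|\mathcal F|$ gaps.

The set $\mathcal F$ does not depend on $\Gamma$. For example, let $H_0=\Delta+V_0$ on $\mathbb Z^d$, where $V_0$ is real, has pairwise coprime periods, and is of any size. Liu [Liu] proved that $\mathcal P(\cdot,E)$ is then irreducible, except possibly when $d=2$ and $E$ is the mean of $V_0$. So Theorem 4 applies.

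I do not know whether the logarithms in Theorems 1 and 2 are necessary. Theorem 1 does not count the gaps near $\mathcal E$ when $\gamma$ is resonant.

**Method.** A gap forces the density of states of the fibres over $\gamma$ to be nearly independent of the quasimomentum. Convexity of the Fermi curves shows that it is not. Detecting band overlap through the mean oscillation of a counting function goes back to Dahlberg–Trubowitz [DT] and Skriganov [Sk]. The trace argument in §2 is the usual one from gap labelling. The main new estimate is Proposition 7. The proof of Theorem 4 develops the use of generic Fermi points in [FK].

## 2. Consequences of a gap

Fix a period $\gamma$ of $V$. All Haar measures are normalized. Let $\mu_\theta$ be the translate of Haar measure carried by
$$X_\theta=\{k\in\mathbb T^2:\gamma\cdot k=\theta\bmod 2\pi\}.$$
Let $N_\theta(t)$ be the $\mu_\theta$-average of the number of eigenvalues of the symbol that are $<t$. Define $N_\theta^+(t)$ in the same way with $\le t$.

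After an integral change of basis, $\gamma=(p,0)$. The Floquet transform in this direction gives operators $H(\theta)=H_0(\theta)+V$ on $\ell^2(\mathbb Z;\mathbb C^{\nu p})$, where $\nu=2$ for the hexagonal lattice and $\nu=1$ otherwise. They are band matrices, norm-continuous in $\theta$, and $\sigma(H)=\bigcup_\theta\sigma(H(\theta))$. The operator $H_0(\theta)$ is unitarily equivalent to multiplication by the symbol on $X_\theta$.

If $E\notin\sigma(H)$, the projection $P_E(\theta)=\mathbf 1_{(-\infty,E)}(H(\theta))$ is norm-continuous in $\theta$. A norm-continuous family of projections that vanishes at one $\theta$ vanishes identically.

**Lemma 5.** If $E\notin\sigma(H)$, there is a number $n$ such that
$$N_\theta(E-\varepsilon)\le n\le N^+_\theta(E+\varepsilon)\qquad\text{for all }\theta.\tag{1}$$

*Proof.* Let $\mathfrak A$ be the norm closure of the bounded band matrices. Taking the limit along a fixed free ultrafilter, put
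$$\tau(A)=\lim_R\frac1{p(2R+1)}\sum_{|j|\le R}\operatorname{tr}A_{jj}.$$
This is a bounded positive functional on $\mathfrak A$. For a commutator of band matrices the sum is bounded in $R$, so $\tau$ is a trace. For continuous $f$, the number $\tau(f(H_0(\theta)))$ is the $\mu_\theta$-average of the trace of $f$ applied to the symbol.

Projections in $\mathfrak A$ at distance less than $1$ are unitarily equivalent in $\mathfrak A$. Hence $n=\tau(P_E(\theta))$ does not depend on $\theta$.

For self-adjoint $A,B\in\mathfrak A$ we have
$$\frac d{dt}\tau(f(A+tB))=\tau(f'(A+tB)B).$$
This holds for polynomials by cyclicity, and for $f\in C^1$ by approximation. The right side is nonpositive when $f'\le0$ and $B\ge0$. So for smooth nonincreasing $f$,
$$\tau(f(H_0(\theta)+\varepsilon))\le\tau(f(H(\theta)))\le\tau(f(H_0(\theta)-\varepsilon)).$$
Let $f$ drop from $1$ to $0$ in a neighbourhood of $E$, and shrink that neighbourhood to $E$. This gives (1). ∎

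**Lemma 6.** If $\varepsilon\le c_0|\gamma|^{-2}$, every point $E$ of a gap lies in the interval $\sigma(H_0)$, at distance at least $c|\gamma|^{-2}$ from its ends.

*Proof.* Suppose $E\le\min\sigma(H_0)+c|\gamma|^{-2}$. The minimum of the symbol is nondegenerate and is attained at no more than two points (see §3). So the set where the symbol has an eigenvalue $\le E+\varepsilon$ is covered by two discs of radius $C\sqrt{c+c_0}/|\gamma|$.

For small $c,c_0$, some $X_\theta$ misses these discs. Then $P_E(\theta)=0$ for this $\theta$, hence for all $\theta$. Thus $E$ is below $\sigma(H)$, a contradiction. The upper end is treated in the same way. ∎

## 3. The free symbols

In this section $h$ is one of the three scalar symbols and $\mathcal E=\{E_*\}$. Since
$$1+2\cos x=-4\sin\tfrac{x+2\pi/3}2\,\sin\tfrac{x-2\pi/3}2,$$
each symbol has the form
$$h-E_*=\text{const}\cdot\prod_j\sin\alpha_j,\qquad \alpha_j(k)=\tfrac12(a_j\cdot k-b_j),\tag{2}$$
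with $a_j\in\mathbb Z^2\setminus\{0\}$ and $b_j\in\frac\pi3\mathbb Z$.

At most two factors vanish at any point, and their zero lines are then transversal. The lines cut $\mathbb R^2$ into bounded open convex polygons, called *cells*. Modulo $2\pi\mathbb Z^2$, each sign of $h-E_*$ occurs on at most two cells. In a cell,
$$\operatorname{Hess}\log|h-E_*|\,(v,v)=-\sum_j\frac{(\nabla\alpha_j\cdot v)^2}{\sin^2\alpha_j}\le-c|v|^2.\tag{3}$$
So each cell contains exactly one critical point of $h$, a nondegenerate extremum. The other critical points are the crossings of the lines, which are nondegenerate saddles at level $E_*$.

Put $\Lambda(t)=\log(2+1/t)$. By the Morse lemma, the distribution of $h$ has density at most $C\Lambda(|t-E_*|)$ at $t$. Therefore
$$|\{|h-E|\le\varepsilon\}|\le C\varepsilon\Lambda(\delta+\varepsilon),\qquad \delta:=|E-E_*|.\tag{4}$$

Define the oscillation
$$D_\gamma(t)=\inf_{n\in\mathbb R}\int|N_\theta(t)-n|\,d\theta .$$
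For every bounded $\psi$ on $\mathbb T$ with mean zero,
$$\Big|\int_{h<t}\psi(\gamma\cdot k)\,dk\Big|\le\|\psi\|_\infty D_\gamma(t).\tag{5}$$

Suppose (1) holds, and let $I$ be a closed interval containing $t$ and $[E-\varepsilon,E+\varepsilon]$. Then $|N_\theta(t)-n|\le\mu_\theta\{h\in I\}$. Integrating and using (4), we get
$$D_\gamma(E)\le C\varepsilon\Lambda(\delta+\varepsilon),\tag{6}$$
$$\int|N_\theta(E_*)-n|\,d\theta\le C(\delta+\varepsilon)\Lambda(\delta+\varepsilon).\tag{7}$$

### 3.1. Nonexceptional energies

**Proposition 7.** Let $E\ne E_*$ be an interior point of $\sigma(H_0)$, and let $\beta$ be its distance to the nearer end. For every $\gamma\ne0$,
$$D_\gamma(E)\ge c\min(\delta,\ \beta,\ |\gamma|^{-2}).$$
If $\gamma$ is flat,
$$D_\gamma(E)\ge c\min(\delta,\ \beta,\ \delta^{-1}|\gamma|^{-2}).$$

*Proof.* Put $F=\pm(h-E_*)$, with the sign of $E-E_*$, and let $M=\max F$. By (3), the set $\{F>\delta\}\subset\mathbb T^2$ consists of at most two convex sets $K$ with smooth, positively curved boundaries. Up to a null set it is $\{h<E\}$ or the complement, so it may be used as the domain of integration in (5).

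Take orthonormal coordinates $(s,t)$ with $s=\gamma\cdot k/|\gamma|$. Let $w_K(s)$ be the length of the chord of $K$ at $s$. It is smooth and concave on the open interval onto which $K$ projects.

Fix a cell $\Omega$ containing a point $k_0$ with $F(k_0)=M$. Write $w$ for the chord function of $K_0=\Omega\cap\{F>\delta\}$, and $I_0$ for the projection of $K_0$.

*Step 1: a test function without cancellation.* Let $\eta=2\pi/(m|\gamma|)$, where $m\ge1$ is an integer to be chosen. The projections of the sets $K$ have at most four endpoints. Modulo $\eta$, they leave a free arc of length at least $\eta/4$.

So there is a smooth $\eta$-periodic $\varphi\ge0$ that vanishes near all the endpoints, equals $1$ on an arc of length $\eta/8$, and satisfies $|\varphi''|\le C\eta^{-2}$. Now $\varphi''(s)$ is a $2\pi$-periodic function of $\gamma\cdot k$ with mean zero. By (5), two integrations by parts, and $w_K''\le0$,
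$$C\eta^{-2}D_\gamma(E)\ge\Big|\sum_K\int w_K\varphi''\,ds\Big|=\sum_K\int|w_K''|\,\varphi\,ds .$$
Consequently, for every interval $J\subset I_0$ with $|J|\ge\eta$,
$$D_\gamma(E)\ge c\,\eta^2\,|J|\,\inf_J|w''|.\tag{8}$$

Let $t=t(s)$ be the upper boundary of $K_0$, and put $v=(1,t')$. The lower boundary is convex, so $|w''|\ge|t''|$. Differentiating $\log F(s,t(s))=\log\delta$ twice gives
$$|t''|\,|\partial_tF|=\delta\sum_j\frac{(\nabla\alpha_j\cdot v)^2}{\sin^2\alpha_j}.\tag{9}$$

*Step 2: a curvature bound uniform in the direction.* Put $s_0=\min_{\overline\Omega}s$. We claim that
$$|w''(s)|\ge c\,\delta\,(s-s_0)^{-3}\qquad(s\in I_0).\tag{10}$$

Let $k=(s,t(s))$ and $\sigma=s-s_0$. For any vector $u$ with $s$-component $1$, the segment from $k$ to $k-\sigma u$ meets $\partial\Omega$. Hence, for some $i$,
$$0<|\sin\alpha_i(k)|\le\sigma|\nabla\alpha_i\cdot u|.\tag{11}$$
Taking $u=v$ shows that the sum in (9) is at least $\sigma^{-2}$.

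Next fix $j$ with $\partial_t\alpha_j\ne0$, and take $u=(1,-\partial_s\alpha_j/\partial_t\alpha_j)$. Then $\nabla\alpha_j\cdot u=0$ and $|u|\le C/|\partial_t\alpha_j|$. So (11) gives an index $i\neq j$ with
$$|\partial_t\alpha_j|\,|\sin\alpha_i(k)|\le C\sigma .$$
Differentiating the product (2), we obtain $|\partial_tF(k)|\le C\sigma$. Now (9) gives (10).

*Step 3: small $\delta$.* Let $k_1$ be a vertex of $\Omega$ with $s(k_1)=s_0$, and put $r=2$.

If $\gamma$ is flat, every cell has a side perpendicular to $\gamma$. Replacing $\gamma$ by $-\gamma$ if necessary, we may assume $s=s_0$ on that side. In this case let $k_1$ be its midpoint instead, and put $r=1$.

Exactly $r$ factors of (2) vanish at $k_1$, and each $|\sin\alpha_j|$ is concave on $\overline\Omega$. Therefore
$$F(k_1+\lambda(k_0-k_1))\ge c\lambda^r\qquad(0<\lambda\le1).$$
Also $c\le s(k_0)-s_0\le C$. It follows that
$$I_0\supset[s_0+C_1\delta^{1/r},\ s_0+c_1]$$
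with absolute constants $C_1,c_1>0$.

Fix $\delta_0<1$ with $2C_1\sqrt{\delta_0}\le c_1$, and suppose $\delta\le\delta_0$. Take the least $m$ for which $\eta\le c_1/2$. Then $\eta\ge c/|\gamma|$. Put
$$R=\max(\eta,C_1\delta^{1/r}),\qquad J=[s_0+R,s_0+2R].$$
By (8) and (10),
$$D_\gamma(E)\ge c\,\eta^2\delta/R^2\ge c\min(\delta,\ \eta^2\delta^{1-2/r}).$$
This proves both assertions for $\delta\le\delta_0$.

*Step 4: $\delta>\delta_0$.* On $\overline\Omega$ we have $M-F\asymp|k-k_0|^2$. So $|I_0|\ge c\sqrt{M-\delta}$, and $|\nabla F|\le C\sqrt{M-\delta}$ on $\partial K_0$. By (3) and (9), $|w''|\ge c/\sqrt{M-\delta}$.

Apply (8) with $J=I_0$ and the least $m$ for which $\eta\le|I_0|$. This gives
$$D_\gamma(E)\ge c\eta^2\ge c\min(|\gamma|^{-2},M-\delta).$$
Since $M-\delta\ge\beta$ and $\delta^{-1}\le\delta_0^{-1}$, both assertions follow. ∎

### 3.2. The exceptional energy

Let $\chi$ be the indicator function of $\{h<E_*\}$.

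**Lemma 8.** If $\gamma$ is resonant, $\widehat\chi(\gamma)=0$. For every other $\gamma\ne0$, we have $|\widehat\chi(\gamma)|\ge c|\gamma|^{-2}$.

*Proof.* *Square lattice.* Multiply the Fourier series of $\operatorname{sgn}\cos\frac{x+y}2$ and $\operatorname{sgn}\cos\frac{x-y}2$. This gives $|\widehat\chi(\gamma)|=2/(\pi^2|\gamma_1^2-\gamma_2^2|)$ when $\gamma_1+\gamma_2$ is odd, and $0$ for the other nonzero $\gamma$.

*EHM lattice.* The function $\operatorname{sgn}(1+2\cos x)$ has Fourier coefficients $f_0=1/3$ and $f_m=2\sin(2\pi m/3)/(\pi m)$. We have $\widehat\chi(\gamma)=-\frac12f_{\gamma_1}f_{\gamma_2}$.

*Triangular lattice.* In $(-\pi,\pi)^2$ the set $\{h<-2\}$ is $\{|x-y|>\pi\}$, a union of two opposite triangles. So for $\gamma=(a,b)$ we have $|\widehat\chi(\gamma)|=|I|/(2\pi^2)$, where
$$I=\iint_{u,v>0,\ u+v<\pi}\cos(au-bv)\,du\,dv.$$
If $ab(a+b)\neq0$, then
$$I=\frac1b\left(\frac{1-(-1)^a}a-\frac{(-1)^b-(-1)^a}{a+b}\right).$$
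If one of $a,b,a+b$ vanishes, the other two have the same modulus $m$, and $|I|=(1-(-1)^m)/m^2$.

Thus $I=0$ when $a$ and $b$ are both even. Otherwise $|I|=2/|mm'|$, where $m,m'$ are the two odd numbers among $a,b,a+b$. ∎

## 4. Proof of Theorem 1

The hypothesis implies
$$\varepsilon\Lambda(\varepsilon)^2\le\kappa|\gamma|^{-2},\tag{12}$$
where $\kappa\to0$ as $c_0\to0$, uniformly in $\gamma$. Let $E$ lie in a gap.

**Scalar symbols.** Lemma 6 gives $\beta\ge c|\gamma|^{-2}$. By Proposition 7 and (6),
$$\min(\delta,|\gamma|^{-2})\le C\varepsilon\Lambda(\varepsilon).$$
For small $\kappa$ this forces $\delta\le C\varepsilon\Lambda(\varepsilon)$, which is the first assertion. Then (5), (7) and (12) give
$$|\widehat\chi(\gamma)|\le D_\gamma(E_*)\le C\varepsilon\Lambda(\varepsilon)^2\le C\kappa|\gamma|^{-2}.$$
By Lemma 8, $\gamma$ is resonant. This argument used only (1), (12) and the lower bound on $\beta$.

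**Hexagonal lattice.** Changing sign on one sublattice conjugates $H_0+V$ to $-(H_0-V)$. So it suffices to treat $E\ge0$. For $t>0$,
$$N^{\rm hex}_\theta(t)=1+N^{\rm tri}_\theta(t^2-3),$$
and likewise for $N^+$. Hence, if $E>\varepsilon$, inequality (1) holds for the triangular symbol with $(E,\varepsilon,n)$ replaced by
$$E'=E^2+\varepsilon^2-3,\qquad\varepsilon'=2E\varepsilon,\qquad n'=n-1.\tag{13}$$
By Lemma 6, the distance from $E'$ to the ends of $[-3,6]$ is at least $c\min(E^2,|\gamma|^{-2})$.

If $E>1/2$, then $\varepsilon\le\varepsilon'\le6\varepsilon$ and the scalar argument applies. It shows that $\gamma$ is resonant and $|E'+2|\le C\varepsilon\Lambda(\varepsilon)$. Thus $|E-1|\le C\varepsilon\Lambda(\varepsilon)$.

Suppose $\varepsilon<E\le1/2$. Then $|E'+2|\ge1/2$, so Proposition 7 and (6) give $\min(E^2,|\gamma|^{-2})\le CE\varepsilon$. Hence $E\le C\varepsilon$.

The set $\{\sqrt{h_{\rm tri}+3}\le E+\varepsilon\}$ is then covered by two discs of radius $C\varepsilon$. Some $X_\theta$ misses them, and for this $\theta$ the right side of (1) equals $1$. But when $X_\theta$ passes through a zero of $h_{\rm tri}+3$, the left side exceeds $1$. This is a contradiction.

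Finally, the same covering argument gives a $\theta$ for which $H_0(\theta)$ has no spectrum in $[-2\varepsilon,2\varepsilon]$. Let $E_1<E_2$ be points of $[-\varepsilon,\varepsilon]\setminus\sigma(H)$. The projection $P_{E_2}(\theta)-P_{E_1}(\theta)$ vanishes at this $\theta$, hence everywhere. So $E_1$ and $E_2$ lie in the same gap. ∎

The treatment of $|E|\le1/2$ used only $\varepsilon\le c_0|\gamma|^{-2}$. It therefore applies in Theorems 2 and 3(a,b) as well.

## 5. Proof of Theorem 2

### 5.1. Counting gaps

For nonresonant $\Gamma$, apply Theorem 1 to a shortest nonresonant vector.

In general, let $q=[\mathbb Z^2:\Gamma]$, and let $G\subset\mathbb T^2$ be the annihilator of $\Gamma$, a group of order $q$. For a scalar symbol the free Floquet eigenvalues are $h(k+g)$, $g\in G$. The number of them below $E_*$ is
$$Q(k)=\sum_{g\in G}\chi(k+g).$$
The Fourier coefficients of $Q$ are $q\widehat\chi$ on $\Gamma$ and zero elsewhere. By Lemma 8,
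$$Q\text{ is a.e. constant}\iff\Gamma\text{ is resonant}.\tag{14}$$
If $E$ lies in a gap with exactly $j$ bands below it, the min–max principle gives, for all $k$,
$$\#\{g:h(k+g)<E-\varepsilon\}\le j\le\#\{g:h(k+g)\le E+\varepsilon\}.\tag{15}$$

Let $\Gamma$ be resonant, and let $j_0$ be the a.e. value of $Q$. By Minkowski's theorem, $\Gamma$ contains a nonzero vector of length at most $2\sqrt q=2L$. After decreasing $c_0$, Theorem 1 gives $\delta\le C\varepsilon\Lambda(\varepsilon)$. Integrating (15) and using (4),
$$|j-j_0|\le q\,|\{|h-E_*|\le\delta+\varepsilon\}|\le Cq\,\varepsilon\Lambda(\varepsilon)^2<1 .$$
So $j=j_0$, and there is at most one gap.

The free bands $j_0$ and $j_0+1$ lie on opposite sides of $E_*$. They touch there, because $\sigma(H_0)$ is an interval. Band edges move by at most $\varepsilon$, so the gap lies in $[E_*-\varepsilon,E_*+\varepsilon]$.

On the hexagonal lattice near $1$, use (13) and replace $j$ by $j-q$ in (15). The energy $-1$ follows by symmetry.

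### 5.2. Opening gaps

On the square lattice, take $V(n)=\lambda(-1)^{n_1+n_2}$, as in [Kr]. Then $H^2=H_0^2+\lambda^2$.

On the triangular and hexagonal lattices, a resonant $\Gamma$ is contained in $2\mathbb Z^2$. By [FH, Theorems 1.2 and 1.4], arbitrarily small $2\mathbb Z^2$-periodic potentials open one and three gaps, respectively.

The EHM lattice needs a new construction, since a resonant $\Gamma$ need not be contained in $3\mathbb Z^2$. Such a $\Gamma$ is the union of its intersections with $3\mathbb Z\times\mathbb Z$ and $\mathbb Z\times3\mathbb Z$. A group is never the union of two proper subgroups, so after exchanging coordinates we may assume $\Gamma\subset3\mathbb Z\times\mathbb Z$. The resonant lattices are then exactly those with a basis
$$(3a,b),\quad(0,3m),\qquad a,b,m\in\mathbb Z,\quad am\neq0.$$

For $0<\mu\le\lambda\le1$, define a $\Gamma$-periodic potential by
$$V(3j,n)=\mu\cos\frac{2\pi(n-bj/a)}3,\qquad V(3j+1,n)=\lambda,\qquad V(3j+2,n)=-\lambda.$$
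We show that $H+1$ is invertible when $\mu=c\lambda$ with $c$ small.

Let $(Bu)(n)=u(n-1)+u(n)+u(n+1)$ act along a column. The block of $H+1$ on columns $3j+1$ and $3j+2$ is invertible:
$$\begin{pmatrix}B+\lambda&B\\B&B-\lambda\end{pmatrix}^{-1}=\lambda^{-2}\begin{pmatrix}\lambda-B&B\\B&-\lambda-B\end{pmatrix}.$$
Eliminating these blocks leaves, on the columns $3j$, the Schur complement
$$S=B+W+\lambda^{-2}B^3T.$$
Here $W$ is the restriction of $V$ to those columns, and $(Tu)_j=2u_j-u_{j-1}-u_{j+1}$. The operator $T$ commutes with $B$, and $0\le T\le4$.

On each column, $B+W$ is $3$-periodic. Put $\xi=|1-e^{i\theta}|$. Its $3\times3$ Floquet matrix has determinant
$$-\xi^2-\tfrac34\mu^2+\zeta\mu^3,\qquad|\zeta|\le\tfrac14 .$$
This matrix is within $\xi+\mu$ of the all-ones matrix, so its cofactors are $O(\xi+\mu)$. Thus $\|(B+W)^{-1}\|\le C/\mu$, and consequently $\|(B+W)^{-1}B\|\le C$. Finally,
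$$(1+\lambda^{-2}B^2T)^{-1}S=B+W-BYW,\qquad Y=BT(\lambda^2+B^2T)^{-1},$$
and $\|Y\|\le1/\lambda$ by the spectral theorem. A Neumann series shows that $S$ is invertible when $C\mu/\lambda<1$.

Hence $-1\notin\sigma(H)$. For small $\lambda$ there is spectrum on both sides of $-1$, so $-1$ lies in a gap. ∎

## 6. Proof of Theorem 3

We prove (a) and (b) for the scalar symbols. The hexagonal case follows through (13), as before, because $|E'+2|\le\varepsilon'$ is equivalent to $|E-1|\le\varepsilon$.

### Part (a)

Replacing $\gamma$ by a fixed multiple and decreasing $c_0$, we may assume that $p$ exceeds any given absolute constant. Let $E$ lie in a gap.

We have $\beta\ge1/2$ when $\delta\le1/2$, and always $\beta\ge cp^{-2}$ by Lemma 6. So if $\delta\ge p^{-3/2}$, each of $\delta$, $\beta$ and $\delta^{-1}p^{-2}$ is at least $cp^{-2}\Lambda(\delta)$. The flat case of Proposition 7 then contradicts (6) for small $c_0$.

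Thus $\delta<p^{-3/2}$. With $n_*=\int\chi$, inequality (7) gives
$$|n-n_*|\le Cp^{-3/2}\log p<\frac1{4p}.\tag{16}$$

The set $X_\theta$ consists of $p$ equally spaced circles. Choose $\theta$ so that $h\equiv E_*$ on one of them. We claim that
$$N_\theta(E_*)\le n_*-\frac1{4p},\qquad N^+_\theta(E_*)\ge n_*+\frac1{4p}.\tag{17}$$
A circle on which $h\equiv E_*$ contributes $0$ to $N_\theta(E_*)$ and $1/p$ to $N_\theta^+(E_*)$. Any other circle contributes to both $1/p$ times the fraction of it on which $h<E_*$.

- **Square.** The fraction is $1/2=n_*$. Both deviations are $1/(2p)$.
- **Triangular.** On the circle with first coordinate $x\in(-\pi,\pi)$, the fraction is $|x|/(2\pi)$. This extends to a continuous, periodic, piecewise linear function, whose Riemann sums are $n_*+O(p^{-2})$. Its value $1/2$ at $x=\pi$ is replaced by $0$ or $1$. The deviations are $1/(2p)+O(p^{-2})$.
- **EHM.** The fraction is $2/3$ on the arc $(2\pi/3,4\pi/3)$ and $1/3$ outside its closure, so $n_*=4/9$. The grid passes through an endpoint of the arc. Hence the open arc contains at most $p/3$ grid points, and the closed arc at least $p/3$. Both deviations are at least $1/(3p)$.

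This proves (17). If $E-\varepsilon>E_*$, then (1) gives $n\ge N_\theta^+(E_*)$. If $E+\varepsilon<E_*$, it gives $n\le N_\theta(E_*)$. Both contradict (16) and (17). So $|E-E_*|\le\varepsilon$.

### Part (b)

For $\Gamma=p\mathbb Z^2$, the function $Q(k)$ depends only on $\omega=pk\in\mathbb T^2$. Remove from $\mathbb T^2$ all the lines $a_j\cdot\omega\in\frac\pi3\mathbb Z$. What remains has finitely many components, which do not depend on $p$, and $Q$ is constant on each. Fix one point $\omega$ in each component.

If $pk$ is one of these points, then for all $j$ and all $g\in G$,
$$\operatorname{dist}\big(a_j\cdot(k+g)-b_j,\,2\pi\mathbb Z\big)\ge p^{-1}\operatorname{dist}\big(a_j\cdot\omega,\tfrac\pi3\mathbb Z\big)\ge c/p .$$
No three factors of (2) vanish together. By compactness, at each point all but two of them are bounded below in modulus by an absolute constant. Hence
$$|h(k+g)-E_*|\ge cp^{-2}>2\varepsilon\qquad(g\in G).$$

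Let $E$ lie in a gap with $j$ bands below it. By (a), $|E-E_*|\le\varepsilon$. So (15) gives $j=Q(k)$ at each chosen point, and therefore $Q=j$ almost everywhere. By (14), $\Gamma$ is resonant. Also $j$ is uniquely determined, so there is only one gap.

### Part (c)

We place $m+1$ wells of different depths in each period cell and use a quadratic partition of unity. Constants $C_m$ depend only on $m$.

Let $A=\max\sigma(H_0)-H_0\ge0$ be the graph Laplacian. Its symbol is at least $c|k|^2$ on $[-\pi,\pi]^2$. Place the vertices at $\mathbb Z^2$, with the second hexagonal sublattice at $\mathbb Z^2+(\frac13,\frac13)$. The edge vectors at each vertex then sum to zero.

*Single wells.* Let $\rho\ge1$, and let $\mathbb B$ be the disc of radius $\rho$ about $0$. The test function $(1-|x|/\rho)_+$ gives $\inf\sigma(A-t\mathbf 1_{\mathbb B})\le C\rho^{-2}-t$. By continuity in $t$, there are $U_i=t_i\mathbf 1_{\mathbb B}$ with $0<t_i\le C_m\rho^{-2}$ and
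$$\inf\sigma(A-U_i)=-2i\rho^{-2},\qquad i=1,\dots,m+1 .$$
By the Birman–Schwinger principle, the number of eigenvalues of $A-U_i$ below $-\frac12\rho^{-2}$ is at most
$$t_i^2\,\big\|(A+\tfrac12\rho^{-2})^{-1}\mathbf 1_{\mathbb B}\big\|_{\rm HS}^2\le Ct_i^2\rho^2\int_{\mathbb R^2}\frac{dk}{(|k|^2+\rho^{-2})^2}\le C_m.\tag{18}$$

*Localization.* Let $b\ge\rho$. Let $\phi_a$ be smooth real functions on the plane with $\sum_a\phi_a^2=1$, boundedly overlapping supports, and $|\nabla^r\phi_a|\le Cb^{-r}$ for $r=1,2$. Suppose $0\le W\le C_m\rho^{-2}$, and let $W_a$ be real potentials with $W_a\phi_a=W\phi_a$. We claim that every negative $E\in\sigma(A-W)$ satisfies
$$\operatorname{dist}\Big(E,\bigcup_a\sigma(A-W_a)\Big)\le\frac{C_m}{b\rho}.\tag{19}$$

Indeed,
$$([A,\phi]\psi)(u)=\sum_{v\sim u}(\phi(u)-\phi(v))(\psi(v)-\psi(u))+(A\phi)(u)\psi(u).$$
Since the edge vectors sum to zero, $|A\phi_a|\le Cb^{-2}$. Hence
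$$\sum_a\|[A,\phi_a]\psi\|^2\le Cb^{-2}\langle\psi,A\psi\rangle+Cb^{-4}\|\psi\|^2 .$$
Along a normalized Weyl sequence for $E<0$, we have $\limsup\langle\psi,A\psi\rangle\le C_m\rho^{-2}$. Now take squared norms in
$$(A-W_a-E)\phi_a\psi=\phi_a(A-W-E)\psi+[A,\phi_a]\psi$$
and sum over $a$. This proves (19).

*The potential.* Put $b=\lfloor\ell/(2m)\rfloor$ and $\rho=b/R$, where $R>8$ will depend only on $m$. For large $\ell$ we have $\rho\ge1$. Let $V$ be the sum of the copies of $U_i$ centred at the points of $(ib,0)+\Gamma$, for $1\le i\le m+1$. Distinct centres are at least $b$ apart.

Choose a smooth $\Theta$ equal to $0$ on $[0,\frac18]$ and to $\pi/2$ on $[\frac14,\infty)$. For each centre $a$, put $\Theta_a(x)=\Theta(|x-a|/b)$.

First apply (19) to $W=V$, with the partition formed by the functions $\cos\Theta_a$ and $\prod_a\sin\Theta_a$. The local potentials are single wells and $0$. With (18), this shows that for large $R$ the set
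$$\sigma(\rho^2(A-V))\cap(-\infty,-1]$$
has measure at most $C_m/R<1$.

Next apply (19) to a single well centred at $a$, with the partition $\cos\Theta_a,\ \sin\Theta_a$ and the local potentials $V$ and $0$. For large $R$, it shows that $\sigma(\rho^2(A-V))$ has a point within $1/4$ of each of $-2,-4,\dots,-2(m+1)$.

Consecutive such points are at least $3/2$ apart, so there is a gap between them. Since $H=\max\sigma(H_0)-(A-V)$ and $\rho^{-2}\le C_m\ell^{-2}$, part (c) follows. ∎

## 7. Proof of Theorem 4

Let $G\subset\mathbb T^d$ be the annihilator of $\Gamma$, and let $E\in\sigma(H_0)\setminus\mathcal F$. We show that $E$ is interior to a band of $H_0$, regarded as a $\Gamma$-periodic operator.

The coefficient of $z^0$ in $\mathcal P$ is a polynomial of degree $\nu$ in the energy. It does not vanish at $E$, since $E\notin\mathcal F$. In particular, the zeros of $\mathcal P(\cdot,E)$ on $\mathbb T^d$ form a null set.

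Let $n(k)$ count the eigenvalues of $h(k)$ below $E$. Since $E$ is interior to one of the $\nu$ original bands, $n$ is not a.e. constant. Suppose $E$ is interior to no $\Gamma$-band. Then
$$\sum_{g\in G}n(k+g)\quad\text{is a.e. constant}.\tag{20}$$

Let $G_0$ consist of those $g\in G$ with $e^{im\cdot g}=1$ whenever $c_m\not\equiv0$. Translation by $G_0$ preserves the characteristic polynomial of $h(k)$, so it preserves $n$.

For $g\in G\setminus G_0$, the irreducible Laurent polynomials $\mathcal P(z,E)$ and $\mathcal P(e^{ig}z,E)$ are different. They have the same monomials and the same nonzero constant term, so they are not associates. Their common zeros therefore have complex dimension at most $d-2$.

Let $Z\subset\mathbb T^d$ be the set of these common zeros on the torus, over all $g\notin G_0$. It is a real algebraic set of dimension at most $d-2$, so $\mathbb T^d\setminus Z$ is connected.

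Take $k\notin Z$. If $\mathcal P(e^{ik},E)\ne0$, then $n$ is constant near $k$. Otherwise $n(\cdot+g)$ is constant near $k$ for every $g\notin G_0$, and (20) shows that $|G_0|\,n$ is a.e. constant near $k$. By connectedness, $n$ is a.e. constant on $\mathbb T^d$. This is a contradiction.

Now let $B_1,B_2,\dots$ be the finitely many $\Gamma$-bands of $H_0$. Choose $c_\Gamma$ smaller than half of every positive overlap $\max B_j-\min B_{j+1}$. A gap of $H$ can follow band $j$ only if $\max B_j\le\min B_{j+1}$. It is then contained in
$$[\max B_j-\varepsilon,\ \min B_{j+1}+\varepsilon].$$
For such $j$, the point $\max B_j$ is interior to no band, so it belongs to $\mathcal F$. The interval $(\max B_j,\min B_{j+1})$ is empty or a gap of $H_0$. This proves the first assertion.

If $H_0$ has no eigenvalues, no band is a single point. Distinct such $j$ then give distinct points of $\mathcal F$, so there are at most $|\mathcal F|$ gaps. ∎
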